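\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PG}{\operatorname{PG}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Asymptotically exact $\chi$-binding functions for\\ squares and cubes of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest chromatic number of a square of a bipartite graph with clique number at most $t$ is $(1/3+o(1))t^2$, and that for cubes it is $(1/6+o(1))t^2$. For all higher powers we give quadratic bounds whose leading constants are absolute. This sharpens a theorem of Sadhukhan and Sahoo. The upper bounds come from a general result: a graph with maximum degree at most $\Delta$ and clique number $o(\sqrt{\Delta\log\Delta})$ has chromatic number at most $(1/3+o(1))\Delta$. Here both the constant and the range of the clique number are best possible.
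\end{abstract}

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of independent sets that cover its vertices, and the \emph{clique number} $\omega(G)$ is the order of its largest complete subgraph. A function $f$ is a \emph{$\chi$-binding function} for a class of graphs if every member $G$ satisfies $\chi(G)\leq f(\omega(G))$. We do not require the class to be hereditary.

We study this notion for powers of bipartite graphs, where the optimal binding function is
\[
 f_r(t)=\sup\{\chi(G^r): G\text{ is bipartite and }\omega(G^r)\leq t\}.
\]
Colorings of graph powers have mostly been studied in terms of the maximum degree, for example by Alon and Mohar~\cite{AM}. Chakraborty, Chandran, Jacob and Pillai~\cite{CCJP} asked whether $f_2$ is subquadratic. Sadhukhan and Sahoo~\cite{SS} showed that it is not, and that $f_r(t)=\Theta_r(t^2)$ for every $r\geq2$. Their constructions give the leading constant $1/208$ for $r=2$ and $1/(832\lfloor r/2\rfloor^2)$ for $r\geq 3$. Their upper bounds are $t^2$ for even $r$ and $2t^2$ for odd $r$.

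These upper bounds are greedy: a square with clique number $t$ has maximum degree $\Delta\leq t^2$. Hurley, de Joannis de Verclos and Kang~\cite{HJK} proved that $\chi\leq\lceil0.881(\Delta+1)+0.119\omega\rceil$ for large $\Delta$, which gives $f_2(t)\leq(0.881+o(1))t^2$. Reed's conjecture~\cite{Reed} that $\chi\leq\lceil(\Delta+1+\omega)/2\rceil$ would lower the constant to $1/2$. Our main result determines the constant for squares and cubes.

\begin{theorem}\label{thm:main}
As $t\to\infty$,
\[
 f_2(t)=\bigl(\tfrac13+o(1)\bigr)t^2\qquad\text{and}\qquad f_3(t)=\bigl(\tfrac16+o(1)\bigr)t^2 .
\]
For every fixed $r\geq4$ we have $(\frac18-o(1))t^2\leq f_r(t)\leq(c_r+o(1))t^2$, where $c_r=\frac13$ for even $r$ and $c_r=\frac23$ for odd $r$.
\end{theorem}

The upper bounds follow from a theorem about arbitrary graphs.

\begin{theorem}\label{thm:third}
For every $\eps>0$ there is $c>0$ such that, for all sufficiently large $\Delta$, every graph $G$ with maximum degree at most $\Delta$ and $\omega(G)\leq c\sqrt{\Delta\log\Delta}$ satisfies $\chi(G)\leq(\frac13+\eps)\Delta$.
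\end{theorem}

In particular, Reed's conjecture holds in this range. For comparison, Bonamy, Kelly, Nelson and Postle~\cite{BKNP} proved $\chi=O(\Delta\sqrt{\log\omega/\log\Delta})$, and the refinement of Davies, Kang, Pirot and Sereni~\cite{DKPS} gives Reed's bound for $\omega$ up to about $\Delta^{1/100}$. The recent bound $O(\Delta/\log\Delta)$ of~\cite{OAI} concerns fixed clique number.

\begin{remark}
The constant $1/3$ in Theorem~\ref{thm:third} is optimal by Theorem~\ref{thm:main}. The range of $\omega$ is optimal up to the value of $c$, since the complements of Kim's triangle-free graphs~\cite{Kim} on $\Delta$ vertices have $\omega=O(\sqrt{\Delta\log\Delta})$ and $\chi\geq\Delta/2$. We do not determine the leading constant of $f_r$ for $r\geq4$.
\end{remark}

\section{Preliminaries}

Graphs are finite and simple, and logarithms are natural. The $r$th power $G^r$ joins distinct vertices whose distance in $G$ is at most $r$. We write $\alpha(G)$ for the independence number, $\Delta(G)$ for the maximum degree, and $N_G(S)$ for the set of vertices with a neighbor in $S$. Put $x^+=\max(x,0)$. For functions $\varphi,\psi$ on $V(G)$, let $\varphi(S)=\sum_{v\in S}\varphi(v)$, and let $e_G(\varphi,\psi)$ be the sum of $\varphi(u)\psi(v)$ over ordered adjacent pairs $(u,v)$. Sets are identified with their indicator functions, and $d(X,Y)=e_G(X,Y)/(|X||Y|)$.

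We use the Chernoff bound, the bounded differences inequality and the symmetric local lemma as in~\cite{MR}, and the following two theorems. The second is Szemer\'edi's regularity lemma, stated in terms of irregularity as in~\cite{FL}.

\begin{theorem}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}]\label{thm:aks}
There is a constant $C$ such that, for $k\geq2$, every graph on at least $Ck^2/\log k$ vertices has an independent triple or a clique of order $k$.
\end{theorem}

\begin{theorem}\label{thm:reg}
For all $\zeta>0$ and $n$ there is $n'$ such that every partition of the vertices of a graph $G$ into at most $n$ parts has a refinement $\mathcal Q$ with at most $n'$ parts satisfying
\[
 \sum_{P,P'\in\mathcal Q}\ \max_{S\subseteq P,\,S'\subseteq P'}\bigl|e_G(S,S')-d(P,P')|S||S'|\bigr|\leq\zeta|V(G)|^2 .
\]
\end{theorem}

We call the left-hand side the \emph{irregularity} of $\mathcal Q$. The next lemma is a standard use of dependent random choice~\cite{FS}.

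\begin{lemma}\label{lem:drc}
Fix $0<\gamma<1$ and let $n$ be large. Among any $n$ events of probability at least $\gamma^{1/10}$, there are at least $n^{3/4}-1$ whose pairwise intersections all have probability at least $\gamma$.
\end{lemma}

\begin{proof}
Let $j$ be the largest integer with $\gamma^{j/10}\geq n^{-1/4}$. Take $j$ independent sample points and keep the events containing all of them. In expectation we keep at least $n^{3/4}$ events, and at most $n^2\gamma^j\leq n^{-1/2}/\gamma<1$ pairs whose intersection has probability below $\gamma$. Delete one event from each such pair.
\end{proof}

\section{Upper bound for graphs with small cliques}\label{sec:upper}

In this section we prove Theorem~\ref{thm:third}. The main task is to build a random independent set that contains each vertex with probability about $3/\Delta$ and has only local dependencies. We first describe the dense part of the graph by a system of nearly disjoint cells. We then activate some cells and run a nibble in which each active cell is used at most once, by a single vertex, an independent pair or an independent triple.

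\subsection{A decomposition into cells}

\begin{definition}
Let $\Delta(G)\leq\Delta$, where $\Delta$ is an integer. A \emph{$(\kappa,M,\eta)$-model} of $G$ consists of a spanning subgraph $H$, a family of vertex sets called \emph{cells}, and numbers $g_{XY}=g_{YX}\in[0,1]$ for cells $X,Y$, with $g_{XX}=1$. Distances between cells are measured in the graph that joins $X$ and $Y$ when $g_{XY}>0$. We require the following.
\begin{itemize}
\item[(M1)] Every cell $X$ has $\Delta/M\leq|X|\leq\Delta$, and at most $M$ cells are within distance $1$ of $X$. Every vertex lies in at most $M$ cells.
\item[(M2)] Distinct cells share at most $\eta\Delta$ vertices, and are disjoint if their distance is at most $4$.
\item[(M3)] $\sum_{X\ni v}\sum_Yg_{XY}|Y|\leq(1+\kappa)\Delta$ for every vertex $v$.
\item[(M4)] $e_H(S,S')\leq\sum_{X,Y}g_{XY}|S\cap X||S'\cap Y|+\eta\Delta^2$ whenever $|S|,|S'|\leq\Delta$.
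\item[(M5)] The edges of $G$ outside $H$ have an orientation with all outdegrees at most $\kappa\Delta$.
\end{itemize}
\end{definition}

The next proof combines the dense spots of~\cite{HKPSSS} with the iterated regularity of~\cite{AFKS}.

\begin{lemma}\label{lem:model}
For every $\kappa\in(0,1)$ and every function $\eta:\mathbb N\to(0,1)$ there is $M_0$ such that the following holds for large $\Delta$. Every graph $G$ with $\Delta(G)\leq\Delta$ has a random induced subgraph that takes at most $M_0$ values, contains each vertex with probability at least $1-\kappa$, and always has a $(\kappa,M,\eta(M))$-model for some $M\leq M_0$.
\end{lemma}

\begin{proof}
Put $\beta=\kappa/3$. We use three sequences of positive constants $(\delta_j)$, $(\eta_i)$ and $(\zeta_t)$, which are specified at the end. The first two are decreasing. Each of Steps 1--3 discards a given vertex with probability at most $\beta$, and the required subgraph is induced by the remaining vertices.

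\emph{Step 1: spots.} Let $J=\lceil\beta^{-2}\rceil$. For $j=1,\dots,J+1$ in turn, remove for as long as possible the edges of a subgraph with at most $2\Delta$ vertices and minimum degree at least $\delta_j\Delta$. These subgraphs and their edges have \emph{level} $j$. Choose $j\in\{1,\dots,J\}$ uniformly, and discard the vertices incident with more than $\beta\Delta$ edges of level $j+1$.

Call the subgraphs of level at most $j$ \emph{spots}. Every vertex lies in at most $L=\lceil1/\delta_j\rceil$ spots. The graph $H_0$ of edges left after level $j+1$ satisfies
\begin{equation}\label{eq:sparse}
 e_{H_0}(S,S')\leq4\delta_{j+1}\Delta^2\qquad\text{whenever }|S|,|S'|\leq\Delta .
\end{equation}

\emph{Step 2: blocks.} Choose $i\in\{1,\dots,\lceil L^2/\beta\rceil\}$ uniformly. Discard $v$ if two spots containing $v$ have a number of common vertices in $[\eta_{i+1}\Delta,\eta_i\Delta)$. \emph{Link} two spots if they share at least $\eta_i\Delta$ vertices. A spot is linked to at most $2L/\eta_i$ others.

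A \emph{piece} of a remaining vertex $v$ is a pair $(v,\mathcal C)$, where $\mathcal C$ is a component of the link graph induced on the spots containing $v$. The \emph{block} $B_{\mathcal C}$ is the set of pieces with second entry $\mathcal C$, so $|B_{\mathcal C}|\leq2\Delta$. At most $\eta_{i+1}\Delta$ vertices have pieces in two given distinct blocks $B_{\mathcal C}$ and $B_{\mathcal C'}$. Indeed, if $v$ is such a vertex, then a spot of $\mathcal C$ and a spot of $\mathcal C'$ are unlinked and contain $v$, so they share fewer than $\eta_{i+1}\Delta$ vertices.

Call $B_{\mathcal C}$ and $B_{\mathcal C'}$ \emph{neighbors} if $\mathcal C\cap\mathcal C'\neq\varnothing$; in particular, a block is its own neighbor. A block has at most $D=D(L,\eta_i)$ neighbors. Their total size is at most $2L\Delta$, since each vertex of a spot has at most one piece involving that spot. Define a graph $G^\circ$ on the pieces: for each edge $uv$ of a spot between remaining vertices, join the pieces of $u$ and $v$ that involve this spot. Edges of $G^\circ$ run between neighboring blocks, and the degrees of the pieces of a vertex sum to at most $\Delta$.

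\emph{Step 3: regularity.} Put $\sigma=\beta/(4L^2)$. Let $\mathcal P_1$ split each block into boundedly many parts of size at most $\sigma\Delta$, in each of which the $G^\circ$-degrees differ by at most $\sigma\Delta$. Given $\mathcal P_t$, apply Theorem~\ref{thm:reg} to $G^\circ[B\cup B']$ for each pair of neighbors $B,B'$. This gives a refinement $\mathcal Q_{BB'}$ of $\mathcal P_t$ on $B\cup B'$ with irregularity at most $\zeta_t\Delta^2$. Let $\mathcal P_{t+1}$ be the common refinement of all these partitions. Then $\mathcal P_t$ splits each block into at most $n_t$ parts, where $n_t$ depends only on $\sigma,D,\zeta_1,\dots,\zeta_{t-1}$.

Let $A_t(x,y)$ be the density in $G^\circ$ between the parts of $\mathcal P_t$ containing $x$ and $y$. By orthogonality, every block $B$ satisfies
\[
 \sum_t\sum_{x\in B}\sum_y\bigl(A_{t+1}(x,y)-A_t(x,y)\bigr)^2\leq\sum_{x\in B}\deg_{G^\circ}(x)\leq2\Delta^2 .
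\]
Choose $t\in\{1,\dots,\lceil2LD/(\beta\sigma^4)\rceil\}$ uniformly. Discard every vertex having a piece in a block for which the $t$th term of this sum exceeds $\sigma^4\Delta^2/D$. From now on, $\mathcal Q_{BB'}$ refers to this value of $t$.

\emph{Step 4: the model.} Call an edge $xy$ of $G^\circ$ between $B$ and $B'$ \emph{excessive} if the density between the parts of $\mathcal Q_{BB'}$ containing $x$ and $y$ exceeds $A_t(x,y)+\sigma$. Since $\mathcal Q_{BB'}$ lies between $\mathcal P_t$ and $\mathcal P_{t+1}$, a block that was not discarded contains at most $\sigma^2\Delta^2/D$ ends of excessive edges. Among the pieces of the remaining vertices, declare the following \emph{exceptional}, in this order:
\begin{itemize}
\item[(a)] pieces incident with more than $\sigma\Delta$ excessive edges;
\item[(b)] pieces whose vertex has another piece in a block at most four neighbor steps away;
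\item[(c)] pieces in a part of $\mathcal P_t$ that is left with fewer than $\sigma\Delta/(Dn_t)$ unexceptional pieces of remaining vertices.
\end{itemize}
If $\eta_{i+1}\leq\sigma/D^5$, each rule affects at most $\sigma\Delta/D$ pieces of a block. Thus every piece has at most $3\sigma\Delta$ exceptional neighbors in $G^\circ$.

Each part of $\mathcal P_t$ that retains unexceptional pieces gives a cell, consisting of their vertices. For distinct cells from neighboring blocks put $g_{XY}=\min(1,d+\sigma)$, where $d$ is the density between the two original parts. For other distinct cells put $g_{XY}=0$. On the remaining vertices, let $H$ consist of the edges of $H_0$ and the spot edges that are not excessive and have no exceptional end. Put $M=\lceil Dn_t/\sigma\rceil$.

Then (M1) holds, and (M2) holds with $\eta_{i+1}$ in place of $\eta$. If a piece $x$ of $v$ gives the cell $X$, then $\sum_Yg_{XY}|Y|\leq\deg_{G^\circ}(x)+(2+2L)\sigma\Delta$. Summing over the pieces of $v$ gives (M3). For (M5), orient each spot edge with an exceptional end towards such an end, and orient the other edges outside $H$ arbitrarily. All outdegrees are at most $\beta\Delta+4L\sigma\Delta\leq\kappa\Delta$.

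For (M4), let $s_B$ and $s'_B$ count the pieces of $S$ and $S'$ in a block $B$. The spot edges of $H$ between neighbors $B,B'$ contribute at most the corresponding terms $g_{XY}|S\cap X||S'\cap Y|$, plus an error of at most
\[
 \min(\zeta_t\Delta^2,\,s_Bs'_{B'})\leq\sqrt{\zeta_t}\,\Delta\,(s_B+s'_{B'})/2 .
\]
Together with~\eqref{eq:sparse}, the total error is at most $(DL\sqrt{\zeta_t}+4\delta_{j+1})\Delta^2$.

It remains to choose the constants. Given $\delta_j$ and $\eta_i$, the number $M$ depends only on $\zeta_1,\dots,\zeta_{t-1}$, so we define $\zeta_t$ recursively to satisfy $DL\sqrt{\zeta_t}\leq\eta(M)/2$. Finitely many values of $M$ arise, and we take $\eta_{i+1}$ below $\eta_i$, $\sigma/D^5$ and all the corresponding $\eta(M)$. Starting from $\eta_1=1$, this produces finitely many values of $M$ for a given $\delta_j$, and we take $\delta_{j+1}$ below $\delta_j$ and all the corresponding $\eta(M)/8$. We start from $\delta_1=1$.
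\end{proof}

\subsection{Choosing between pairs and triples}

Each vertex will choose a \emph{tag}, early or late, and one of its cells as its \emph{center}. Early vertices with a common center will be picked in pairs, and late ones in triples. The next lemma balances the resulting demands on the cells of one vertex. It is the source of the constant $3$.

\begin{lemma}\label{lem:modes}
Let $n\geq1$ and $0<a_i\leq h_i$ for $1\leq i\leq n$, with $\sum_i(2a_i+h_i)\leq3$. There is a random choice of a tag and a center in $\{1,\dots,n\}$ such that
\[
 3\E[1/m_i]\leq1/a_i\qquad\text{and}\qquad3\E[\one_{\mathrm{late}}/m_i]\leq1/h_i\qquad\text{for all }i.
\]
Here $m_i=1$ if $i$ is not the center, while at the center $m_i=2$ if the tag is early and $m_i=3$ if it is late.
\end{lemma}

\begin{proof}
Assume $a_1\geq a_2\geq\cdots$, and note that $\sum a_i\leq1$. The first inequality is automatic when $a_i\leq1/3$. Let $x$ denote the probability of the late tag. The second inequality is automatic when $x=0$.

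Suppose first that $a_i\leq1/3$ for all $i\geq2$. Take center $1$ and $x=(3-2/a_1)^+$. Then $3\E[1/m_1]=(3-x)/2\leq1/a_1$. If $x>0$, then
\[
 xh_1\leq(3-2/a_1)(3-2a_1)=13-6(a_1+1/a_1)\leq1 ,
\]
and for $i\geq2$ we have $3xh_i\leq9(3-2/a_1)(1-a_1)\leq9(5-2\sqrt6)<1$.

Now suppose $a_2>1/3$. Put $u=1-a_1-a_2$, $s_i=3-1/a_i$ for $i=1,2$, and $s=s_1+s_2$. Then $s\leq6-4/(1-u)\leq2$. Choose center $i\in\{1,2\}$ with probability $s_i/s$, and choose the tag independently with $x=(2s-3)^+$. For $i=1,2$,
\[
 3\E[1/m_i]=3-\frac{s_i}{s}\cdot\frac{3+x}{2}\leq\frac1{a_i},\qquad
 3\E[\one_{\mathrm{late}}/m_i]=x\Bigl(3-\frac{2s_i}{s}\Bigr)\leq\frac{x}{a_i}.
\]
Suppose $x>0$. Then $u<1/9$ and $x\leq1-8u$. For $i\geq3$ we have $h_i\leq3u$, so $3xh_i<1$. For $i=1,2$ we have $h_i\leq a_i+3u$, so it suffices to show $x(1+3u/a_2)\leq1$. If $a_2\geq3/8$, this product is at most $(1-8u)(1+8u)$. Otherwise $s\leq6-\frac83-\frac85$, so $x\leq7/15$, while $1+3u/a_2<2$.
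\end{proof}

\subsection{A random independent set}

\begin{proposition}\label{prop:nibble}
For every $0<\eps<1/100$ there is $\kappa\in(0,\eps)$ such that for every $M$ there are $\eta,C>0$ with the following property for large $\Delta$. Suppose that $\Delta(G)\leq\Delta$, that $\omega(G)\leq\Delta^{2/3}$, that every set of at least $\eta\Delta$ vertices contains an independent triple, and that $G$ has a $(\kappa,M,\eta)$-model. Then $G$ has a random independent set $I$ such that
\begin{itemize}
\item[(i)] $\Pr[v\in I]\geq3(1-14\eps)/\Delta$ for every vertex $v$;
\item[(ii)] $\Pr[|I\cap S|>\Delta^{1/4}]\leq\Delta^{-3}$ whenever $|S|\leq\Delta$;
\item[(iii)] $I$ is a function of independent random variables, and for each $v$ the variables that decide whether $v\in I$ are shared with at most $\Delta^C$ other vertices.
\end{itemize}
\end{proposition}

The proof occupies this subsection. It is a weighted nibble in the tradition of Pippenger and Spencer~\cite{PS}, Kahn and Johansson (see~\cite{MR}). Cells are activated by the Caro--Wei random ordering, and the density threshold $1/3$ for triples comes from Ramsey--Tur\'an theory~\cite{EHSSS}. Put $p=3(1-9\eps)/\Delta$ and
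\begin{gather*}
 T=3\log(1/\eps),\qquad K_0=2T^2/\eps^2,\qquad \gamma=e^{-20(K_0+1)/\eps},\\
 K=10(K_0+1)/\gamma^2,\qquad K_1=2Ke^{2KT}/\eps,\qquad \kappa=\gamma/(10T^2K_1).
\end{gather*}
It is important that these constants do not depend on $M$. Let $\theta=T/N$, where the integer $N$ is large in terms of $\eps$ and $M$.

Constants in $O(\cdot)$ depend only on $\eps$ and $M$, whereas \emph{bounded} means bounded in terms of $\eps,M,\theta$. We write $o(1)$ for a quantity that tends to $0$ uniformly as $\Delta\to\infty$ and then $\eta\to0$, with $\eps,M,\theta$ fixed. Let $N_v$ be the set of $G$-neighbors of $v$ that share no cell with $v$.

A function with values in $[0,1]$ and sum at most $\Delta$ is a convex combination of indicators of sets of size at most $\Delta$. Hence (M4) gives
\begin{equation}\label{eq:count}
 e_H(\varphi,\psi)\leq\sum_{X,Y}g_{XY}\varphi(X)\psi(Y)+b^2\eta
\end{equation}
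whenever $\varphi$ and $\psi$ take values in $[0,b/\Delta]$ and have sum at most $b$. If $\varphi$ is supported on one cell $X$, then $\varphi(X')\leq b\eta$ for all $X'\neq X$, and so
\begin{equation}\label{eq:count1}
 e_H(\varphi,\psi)\leq\varphi(X)\sum_Yg_{XY}\psi(Y)+(M^2+1)b^2\eta .
\end{equation}

\paragraph{Initial weights.}
For a cell $X$, let $a_X\Delta$ be the sum of $|Y|$ over the cells with $g_{XY}>1-\eps$, and let $h_X\Delta$ be the sum over those with $g_{XY}>(1-\eps)/3$. By (M3), $\sum_{X\ni v}(2a_X+h_X)\leq3\beta$, where $\beta=(1+\eps)/(1-\eps)$. Independently for each vertex $v$, choose a tag $\sigma(v)$ and a center by applying Lemma~\ref{lem:modes} to the numbers $a_X/\beta$ and $h_X/\beta$ for $X\ni v$. Denote the resulting multiplicities by $m_X(v)$. A vertex in no cell is early and has no center. For each tag $\sigma$ put
\[
 P_X^\sigma=\eps\frac{|X|}{\Delta}+p\sum_{v\in X}\E\bigl[\one_{\sigma(v)=\sigma}/m_X(v)\bigr].
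\]
Write $\mu(a)=\min(3,\beta/a)$. Since $\mu(a_X)\geq\mu(h_X)\geq1/3$, Lemma~\ref{lem:modes} gives
\[
 P_X^{\mathrm{late}}\leq(1-3\eps)\mu(h_X)\frac{|X|}\Delta,\qquad
 P_X^{\mathrm{late}}+P_X^{\mathrm{early}}\leq(1-3\eps)\mu(a_X)\frac{|X|}\Delta .
\]

Give each cell $X$ an independent exponential clock of rate $|X|/\Delta$. Call $X$ \emph{eligible} if its clock rings before time $T$ and first among the cells counted in $a_X$. Call it \emph{strongly eligible} if the same holds with $h_X$. The first event has probability
\[
 \frac{|X|}\Delta\cdot\frac{1-e^{-a_XT}}{a_X}\geq\frac{|X|}\Delta(1-\eps)\min(3,1/a_X)\geq(1-3\eps)\mu(a_X)\frac{|X|}\Delta ,
\]
and similarly for the second. Using an independent random variable at $X$, we can therefore give $X$ the tag $\sigma$ with probability exactly $P^\sigma_X$, and otherwise no tag, so that tagged cells are eligible and late cells are strongly eligible. For distinct tagged cells $X,Y$ it follows that
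\begin{equation}\label{eq:tags}
 g_{XY}\leq1-\eps,\qquad\text{and}\qquad g_{XY}\leq(1-\eps)/3\ \text{ if both are late.}
\end{equation}
Families of cells at distance at least $3$ from each other receive their tags independently. Define
\[
 w^*(v)=p\prod_{X\ni v}\frac{\one[X\text{ has tag }\sigma(v)]}{P_X^{\sigma(v)}},\qquad
 \Lambda(v)=\sum_{X\ni v}\ \sum_{Y\neq X\text{ tagged}}g_{XY}.
\]
Then $w^*(v)=O(1/\Delta)$, and $\E w^*(v)=p$ by (M2). For any weight function $w$, let $w_X(v)=w(v)/m_X(v)$ on $X$ and $w_X=0$ elsewhere. The \emph{load} of $X$ is $|w_X|=w_X(X)$.

\begin{claim}\label{cl:start}
For every cell $X$, vertex $v$ and set $S\subseteq N_v$,
\[
 \E(|w^*_X|-1)^+=o(1),\quad \E[w^*(v)\Lambda(v)]\leq\eps K_0p,\quad \E[w^*(v)w^*(S)]\leq\bigl(K|S|/\Delta+o(1)\bigr)p .
\]
\end{claim}

\begin{proof}
Condition on the tag of $X$. By the choice of $P_X^\sigma$, the load has mean at most $1$. Its terms for distinct $u,v\in X$ are independent unless $u$ lies in one of the $O(1)$ cells within distance $2$ of another cell of $v$. By (M2), this excludes $O(\eta\Delta)$ vertices $u$ for each $v$. So the variance is $o(1)$, which gives the first estimate.

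Distinct cells $X,Y$ are both tagged with probability at most $T^2|X||Y|/\Delta^2$, and $P^\sigma_X\geq\eps|X|/\Delta$. By (M2) and (M3),
\[
 \E[w^*(v)\Lambda(v)]\leq p\,\frac{T^2}{\eps}\sum_{X\ni v}\sum_Yg_{XY}\frac{|Y|}\Delta\leq\eps K_0p .
\]

All but $O(\eta\Delta)$ vertices $u\in S$ lie in at most one cell within distance $2$ of a cell of $v$. Such a cell is within distance $2$ of only one cell of $v$. For these $u$ we get $\E[w^*(u)w^*(v)]\leq(T/\eps)^2p^2$, and the other vertices contribute $o(p)$ in total.
\end{proof}

We obtain $w_0$ from $w^*$ by three corrections. First set the weight of $v$ to zero if $\Lambda(v)>K_0$. Then \emph{rescale}, multiplying it by $\prod_{X\ni v}\min(1,1/|w^*_X|)$. Finally \emph{cap}, setting it to zero if the resulting weight of $N_v$ exceeds $K_1$.

\paragraph{One step.}
We perform $2N$ steps, producing weights $w_1,\dots,w_{2N}$. Early vertices are \emph{current} in the first $N$ steps, after which their weights are set to zero. Late vertices are current in the last $N$ steps. In a given step, let $c(v)$ be the indicator that $v$ is current, and let $w=w_j$ be the weight at its start. A vertex is \emph{live} if its weight is positive, and a cell is live if it contains a live vertex. We maintain
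\begin{equation}\label{eq:inv}
 w_j\leq(2/\gamma)^jw_0,\qquad |w_X|\leq1\ \text{ for all }X,\qquad w(N_v)\leq K_1\ \text{ for live }v .
\end{equation}
In particular, $\Delta w$ is bounded, $w(X)\leq3$ for every cell, and a live vertex $v$ has $\Lambda(v)\leq K_0$ and the same tag as all its cells.

Put $g_X(y)=\sum_{Y\ni y}g_{XY}$. By (M2), this sum has at most one nonzero term. Call $y$ \emph{typical for $X$} if $w_X(N_H(y))\leq g_X(y)+\sqrt\eta$. Apply~\eqref{eq:count1} with $\varphi=w_X$ and $\psi=\one_B/\Delta$, where $B$ is any set of at most $\Delta$ atypical vertices. It shows that only $o(\Delta)$ vertices are atypical for $X$, so their total weight is $o(1)$.

To choose the pairs we use an auxiliary experiment. Independently for each cell $X$, draw a vertex according to $w_X$, drawing nothing with probability $1-|w_X|$. For a live vertex $y$, consider the live cells $X\not\ni y$ such that $g_X(y)>0$ and $y$ is typical for $X$. Let $E_y$ be the event that none of them draws an $H$-neighbor of $y$. For these cells the numbers $w_X(N_H(y))$ are at most $1-\eps/2$ by~\eqref{eq:tags}, and their sum is at most $\Lambda(y)+o(1)\leq K_0+1$. Hence
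\[
 \Pr[E_y]\geq e^{-2(K_0+1)/\eps}=\gamma^{1/10}.
\]

In the first $N$ steps, call a pair $\{x,y\}$ of live vertices \emph{admissible} if $xy\notin E(G)$ and $\Pr[E_x\cap E_y]\geq\gamma$. In the last $N$ steps, the admissible sets are the independent triples of $G$. Every set of at least $\eta\Delta$ live vertices contains an admissible set. For triples this is a hypothesis, and for pairs it follows from Lemma~\ref{lem:drc} and $\omega(G)\leq\Delta^{2/3}$.

For each cell $X$, take a maximum fractional packing $\nu$ of admissible sets among the current vertices with center $X$, where $v$ has capacity $w(v)$. Fewer than $\eta\Delta$ of these vertices are unsaturated. Assign the unused capacity of each current vertex, including those without a center, to its singleton. Call the sets $\tau$ with $\nu(\tau)>0$ \emph{groups}, and call $\nu(\tau)$ the \emph{rate} of $\tau$. Thus $\sum_{\tau\ni v}\nu(\tau)=c(v)w(v)$. By the definition of $m_X$, the groups meeting a cell $X$ have total rate at most $|w_X|+o(1)$.

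A group disjoint from $X$ is \emph{near} $X$ if it meets a cell at distance $1$ from $X$, and \emph{far} from $X$ otherwise. Put $k_X(\tau)=w_X(N_H(\tau))$. Let
\[
 \phi_X(\tau)=\frac1{\max(\gamma,\,1-k_X(\tau))}\ \text{ if $\tau$ is near $X$},\qquad \phi_X(\tau)=1\ \text{ otherwise.}
\]
Set $f_\tau(v)=0$ if $v\in\tau\cup N_H(\tau)$ or some cell of $v$ meets $\tau$. Otherwise set $f_\tau(v)=\max_{X\ni v}\phi_X(\tau)$, where an empty maximum is $1$. Say that $\tau$ \emph{affects} $v$ if $f_\tau(v)\neq1$. By (M1) and~\eqref{eq:inv}, the groups near a given cell have total rate $O(1)$, and so do the groups affecting a given live vertex.

Now let each group $\tau$ \emph{fire} $n_\tau$ times, where the $n_\tau$ are independent Poisson variables of mean $\theta\nu(\tau)$. The vertices of groups that fire are \emph{picked}. With the convention $0^0=1$, put
\begin{equation}\label{eq:update}
 w'(v)=e^{-\theta c(v)}w(v)\prod_\tau f_\tau(v)^{n_\tau}e^{\theta\nu(\tau)(1-f_\tau(v))}.
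\end{equation}
Each factor indexed by $\tau$ has mean $1$, and the product of its values at $u$ and $v$ has mean
\begin{equation}\label{eq:cov}
 \exp\bigl(\theta\nu(\tau)(f_\tau(u)-1)(f_\tau(v)-1)\bigr).
\end{equation}
To obtain $w_{j+1}$, \emph{truncate} $w'$ to $\min(w',2w/\gamma)$, rescale by $\prod_{X\ni v}\min(1,1/|w'_X|)$, and cap as before. This preserves~\eqref{eq:inv}. In the next two claims, expectations are conditional on the history before the step.

\begin{claim}\label{cl:load}
Every cell $X$ satisfies $\E(|w'_X|-1)^+=O(\theta^2)$.
\end{claim}

\begin{proof}
We may assume that $X$ is live. The groups containing a vertex atypical for $X$ have total rate $o(1)$. Every other group $\tau$ near $X$ satisfies
\begin{equation}\label{eq:safe}
 k_X(\tau)\leq1-\gamma .
\end{equation}
For a singleton this follows from~\eqref{eq:tags}. The same is true for a triple, because then all live cells are late, and for a pair $\{x,y\}$ with $g_X(x)g_X(y)=0$. For any other pair we have $\gamma\leq\Pr[E_x\cap E_y]\leq1-k_X(\tau)$.

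For a live $v\in X$, write the product in~\eqref{eq:update} as $U_0(v)U_1(v)U_2(v)$, according to whether $\tau$ meets $X$, is near $X$, or is far from $X$. For each $\tau$, (M2) shows that only $O(\eta\Delta)$ vertices of $X$ lie in another cell that $\tau$ meets or is near. We use this fact twice.

First, let $A_\tau$ be the set of vertices affected by $\tau$. If $\tau$ is far from $X$ and all its vertices are typical for $X$, then $w_X(A_\tau)=o(1)$. Also $\sum_\tau\nu(\tau)w_X(A_\tau)=O(1)$. By~\eqref{eq:cov},
\[
 \sum_{u,v}w_X(u)w_X(v)\,\bigl|\operatorname{Cov}(U_2(u),U_2(v))\bigr|
 =O\Bigl(\sum_{\tau\text{ far}}\nu(\tau)w_X(A_\tau)^2\Bigr)=o(1).
\]
The variables $U_0(v)U_1(v)$ have second moments $O(1)$ and are independent of $U_2$. So replacing $U_2$ by $1$ changes the load by $o(1)$ in $L^2$. Moreover, the groups meeting $X$ have total rate at most $c(v)+o(1)$, so $e^{-\theta c(v)}U_0(v)\leq1+o(1)$. It therefore suffices to bound $\E(W-1)^+$, where $W=\sum_vw_X(v)U_1(v)$.

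Second, let $\lambda=|w_X|\leq1$. For $\tau$ near $X$, with $k=k_X(\tau)$, we have
\[
 \sum_vw_X(v)f_\tau(v)=(\lambda-k)\phi_X(\tau)+o(1)\leq1+o(1).
\]
If~\eqref{eq:safe} holds, then also $\lambda-(\lambda-k)\phi_X(\tau)=k(1-\lambda)/(1-k)\leq(1-\lambda)/\gamma$. Hence, if no near group fires,
\[
 W=\lambda+\theta\sum_{\tau\text{ near}}\nu(\tau)\sum_vw_X(v)(1-f_\tau(v))+O(\theta^2)\leq\lambda+O(\theta)(1-\lambda)+O(\theta^2),
\]
which is at most $1+O(\theta^2)$. Exactly one near firing has probability $O(\theta)$ and gives $W\leq1+O(\theta)$. For $n\geq2$, exactly $n$ near firings have probability at most $O(\theta)^n/n!$ and give $W=O(\gamma^{-n})$. Summing these cases proves the claim.
\end{proof}

\begin{claim}\label{cl:pair}
For every vertex $v$ and every set $S$ with $|S|\leq\Delta$,
\[
 \E[w'(v)w'(S)]\leq w(v)\bigl((1+K\theta)w(S)+o(1)\bigr).
\]
\end{claim}

\begin{proof}
Assume that $v$ is live. Let $\mathcal A$ be the set of groups affecting $v$, and put $\varphi=w\one_S$ and $\psi(y)=\sum_{\tau\in\mathcal A,\,\tau\ni y}\nu(\tau)$. Then $\psi\leq w$, and $\psi$ has sum $O(1)$. By~\eqref{eq:cov} and $|f_\tau(v)-1|\leq1/\gamma$,
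\[
 \E[w'(v)w'(S)]\leq w(v)\Bigl((1+O(\theta^2))w(S)+\frac\theta\gamma\,\Sigma\Bigr),\quad
 \Sigma=\sum_{\tau\in\mathcal A}\nu(\tau)\sum_u\varphi(u)|f_\tau(u)-1| .
\]
Since $\phi_X(\tau)-1\leq k_X(\tau)/\gamma$, the definition of $f_\tau$ gives
\[
 \Sigma\leq\sum_u\varphi(u)\psi(u)+e_H(\varphi,\psi)+\sum_X\varphi(X)\psi(X)+\frac1\gamma\sum_X\varphi(X)\,e_H(w_X,\psi).
\]
Put $Q=\sum_{X,Y}g_{XY}\varphi(X)\psi(Y)$. The first term is $o(1)$. By~\eqref{eq:count}, $g_{XX}=1$ and~\eqref{eq:count1}, we obtain $\Sigma\leq3Q/\gamma+o(1)$.

The cells $X$ with $\varphi(X)\leq\eta^{1/3}$ contribute at most $\eta^{1/3}M\sum_Y\psi(Y)=o(1)$ to $Q$. The number of other cells is a bounded multiple of $\eta^{-1/3}$, so by (M2) their values $\varphi(X)$ sum to at most $w(S)+o(1)$. Each of them is live, and therefore satisfies $\sum_Yg_{XY}\psi(Y)\leq3(K_0+1)$. Thus $Q\leq3(K_0+1)w(S)+o(1)$, and the claim follows from the choice of $K$.
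\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nibble}]
Fix $v$, and for $S\subseteq N_v$ put $Z_j(S)=\E[w_j(v)w_j(S)]$. Corrections only decrease weights, so Claims~\ref{cl:start} and~\ref{cl:pair} give
\begin{equation}\label{eq:Z}
 Z_j(S)\leq\bigl(Ke^{2KT}|S|/\Delta+o(1)\bigr)p\qquad(0\leq j\leq2N).
\end{equation}

We follow the expected weight of $v$, which starts at $p$. By Claim~\ref{cl:start}, the first two initial corrections remove at most $(\eps+o(1))p$. In a step, truncation occurs only after at least two firings of groups affecting $v$, so it removes $O(\theta^2)p$. By Claim~\ref{cl:load}, so does rescaling. Let $b_j$ be the expected weight of $v$ removed by the cap that produces $w_j$. That cap decreases the expectation of $w(v)w(N_v)$ by at least $K_1b_j$. Hence
\[
 Z_0(N_v)+K_1b_0\leq(K+o(1))p,\qquad Z_{j+1}(N_v)+K_1b_{j+1}\leq(1+K\theta)Z_j(N_v)+o(p),
\]
and so $\sum_jb_j\leq2Ke^{2KT}p/K_1=\eps p$. At the end of the $N$ steps in which $v$ is current, its expected weight is at most $e^{-T}p\leq\eps p$. All other weight is lost through the factors $e^{-\theta c(v)}$, and therefore
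\[
 \sum_j\theta\,\E[c(v)w_j(v)]\geq(1-3\eps-O(\theta))p .
\]
In a step, $v$ is picked with conditional probability $(1-o(1))\theta c(v)w_j(v)$, and afterwards its weight is zero. So $v$ is picked with probability at least $(1-3\eps-O(\theta))p$.

Let $S_v$ be the set of out-neighbors of $v$ in (M5) that lie in $N_v$. Put a picked vertex $v$ into $I$ unless
\begin{itemize}
\item[(a)] a second group $\tau$ with $f_\tau(v)=0$ fires in the step in which $v$ is picked, or
\item[(b)] some vertex of $S_v$ is picked at any time.
\end{itemize}
The set $I$ is independent. Indeed, groups are independent in $G$. Two vertices that share a cell or an edge of $H$ cannot be picked in different steps, and (a) deals with a common step. Rule (b) deals with all other edges.

The probability that $v$ is picked and (a) occurs is $O(N\theta^2)p=O(\theta)p$. For (b), consider the first step in which $v$ or a given $u\in S_v$ is picked. We have $\E[n_\tau w'(u)]\leq\theta\nu(\tau)w(u)/\gamma$, and given $w_{j+1}$ the vertex $u$ is picked later with probability at most $2Tw_{j+1}(u)$. The same holds with $u$ and $v$ exchanged. So $v$ is picked and (b) occurs with probability at most
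\[
 \sum_j\bigl(\theta^2+4T\theta/\gamma\bigr)Z_j(S_v)\leq\frac{10T^2}{\gamma}\bigl(Ke^{2KT}\kappa+o(1)\bigr)p\leq\eps p ,
\]
by~\eqref{eq:Z}. Thus $\Pr[v\in I]\geq(1-5\eps)p$, which proves (i).

In each step, the number of firings meeting a set of size at most $\Delta$ is conditionally Poisson with bounded mean. This proves (ii).

For (iii), join two vertices if they are adjacent in $G$ or lie in cells at distance at most $1$. This graph has maximum degree $O(\Delta)$. Choose each packing as a fixed function of its capacities and admissible sets. Generate each $n_\tau$ from an independent uniform variable attached to the step and the set $\tau$. Each operation then looks only a bounded distance in this graph, and the number of operations is bounded.
\end{proof}

\subsection{From independent sets to colorings}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Let $\eps<1/100$. Take $\kappa$ and $\eta(M)$ from Proposition~\ref{prop:nibble}, and then $M_0$ from Lemma~\ref{lem:model}. By Theorem~\ref{thm:aks}, if $c$ is small enough, then every set of at least $\eps\Delta\min_{M\leq M_0}\eta(M)$ vertices of $G$ contains an independent triple.

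Suppose the uncolored vertices induce a graph $G_1$ with $\Delta(G_1)\leq D$, where $D$ is an integer and $\eps\Delta\leq D\leq\Delta$. Apply Lemma~\ref{lem:model} to $G_1$ with $D$ in place of $\Delta$. For each value of the random subgraph, of probability $\pi$ say, take $\lfloor\pi\eps D\rfloor$ samples from Proposition~\ref{prop:nibble}, all independent. There are at most $\eps D$ samples. Each vertex belongs to the host graphs of at least $(1-2\eps)\eps D$ of them, so it remains uncovered with probability at most $e^{-3\eps(1-16\eps)}$.

For a vertex $x$ of $G_1$, count its uncovered neighbors, ignoring every sample that contains more than $D^{1/4}$ neighbors of $x$. By (ii), this count has mean at most $e^{-3\eps(1-16\eps)}D+1$. One sample changes it by at most $D^{1/4}$. So it exceeds its mean by $D^{0.9}$ with probability at most $\exp(-\Omega(D^{0.3}))$. By (iii), each of these bad events is mutually independent of all but polynomially many others. The local lemma gives an outcome in which the uncovered vertices induce a graph of maximum degree at most $(1-3\eps(1-19\eps))D$.

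Use the samples as color classes, and repeat until the degree bound falls below $\eps\Delta$. The number of colors in each round is at most $1/(3(1-19\eps))$ times the decrease in $D$. Finishing greedily gives $\chi(G)\leq\Delta/(3(1-19\eps))+\eps\Delta+1$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Lower bound for squares and cubes of bipartite graphs}\label{sec:lower}

We start from the random splitting of lines introduced in~\cite{SS}. We split much more sparsely, and then add a few vertices that destroy the independent sets of size four.

Let $q$ be a large prime. The plane $\PG(2,q)$ has $q^2+q+1$ points and as many lines, and each point lies on $q+1$ lines. Put $d=\log^2q$, and \emph{mark} each point--line incidence independently with probability $\rho=d/q$. A pair of points has two incidences with the line through it. The pair is \emph{touched} if at least one of them is marked, and \emph{split} if exactly one is. An \emph{arc} is a set with no three collinear points. Note that pairwise split points form an arc.

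\begin{lemma}\label{lem:plane}
Fix $0<\eps<1/2$. With probability tending to $1$, the following hold.
\begin{itemize}
\item[(i)] Every point and every line is in at most $2d$ marked incidences.
\item[(ii)] There is a set $R$ of at most $q^2d^7$ split pairs such that the graph $F$ on the points, whose edges are the unsplit pairs and the pairs in $R$, has $\alpha(F)\leq3$ and $\omega(F)\leq(1+\eps)q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Chernoff bound. For (ii), order the lines. Call a pair $xy$ \emph{threatened} if it lies in a four-point arc whose other five pairs are split and lie on earlier lines. Let $R$ consist of the threatened split pairs. Any four pairwise split points contain a pair of $R$, so $\alpha(F)\leq3$. Also $\E|R|=O(q^8\rho^6)=O(q^2d^6)$, so Markov's inequality bounds $|R|$.

We next show that, with probability tending to $1$,
\begin{equation}\label{eq:threat}
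 \text{every set of at most $2q$ points contains at most $\eps q^2/2$ threatened pairs.}
\end{equation}
Let $W(x,y)$ be the set of points $z$ off the line $xy$ for which $zx$ and $zy$ are touched. Condition on the marks at $x$ and $y$, with at most $2d$ at each. The events $z\in W(x,y)$ are then independent. Since $z$ is determined by the lines $zx$ and $zy$, their probabilities sum to at most $(2d+q\rho)^2=9d^2$. By the Chernoff bound we may assume that $|W(x,y)|\leq20d^2$ for all $x,y$.

A \emph{witness} for $xy$ is a touched pair $\{z,z'\}\subseteq W(x,y)$ such that $\{x,y,z,z'\}$ is an arc. Every threatened pair has a witness. Given $x$ and $z$, at most $400d^4$ pairs $xy$ have a witness containing $z$, because $z'\in W(x,z)$ and $y\in W(z,z')$.

Suppose a set violates~\eqref{eq:threat}, and fix a witness for each of its threatened pairs. By convexity these pairs form $\Omega(q^{10})$ copies of $K_{5,5}$. By the preceding bound, only $O(q^9d^4)$ copies have two intersecting witnesses or a witness meeting the copy. So some copy has $25$ disjoint witnesses avoiding its ten vertices. To count such configurations, condition on the marks at the ten vertices, with at most $2d$ at each. The remaining requirements involve distinct incidences. Hence the expected number of configurations is
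\[
 O\bigl(q^{20}((9d^2)^2\cdot2\rho)^{25}\bigr)=O(q^{-5}d^{125})=o(1).
\]
This proves~\eqref{eq:threat}.

Now fix a set $S$ of $\lceil(1+\eps)q\rceil$ points. On each line $\ell$ meeting $S$, choose a point $y_\ell\in S\cap\ell$. The number of pairs $xy_\ell$ with $x\in S\cap\ell$ and $x\neq y_\ell$ is at least $|S|(q+1)-(q^2+q+1)\geq\eps q^2$. Reveal the marks line by line, starting each line with $y_\ell$. Whether $xy_\ell$ is threatened is known before $\ell$ is revealed. If it is not, then $xy_\ell$ becomes a non-edge of $F$ with conditional probability at least $\rho$. So the probability that $S$ is a clique with at most $\eps q^2/2$ threatened pairs is at most $(1-\rho)^{\eps q^2/2}\leq e^{-\eps dq/2}$. There are only $e^{O(q\log q)}$ sets $S$, and the union bound completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower23}
Fix $0<\eps<1/2$. For every large prime $q$ there is a bipartite graph $\Gamma_q$ with
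\begin{itemize}
\item $\omega(\Gamma_q^2)\leq(1+2\eps)q$ and $\chi(\Gamma_q^2)\geq(\frac13-o(1))q^2$;
\item $\omega(\Gamma_q^3)\leq2(1+2\eps)q$ and $\chi(\Gamma_q^3)\geq(\frac23-o(1))q^2$.
\end{itemize}
\end{theorem}

\begin{proof}
A point and a line not containing it are joined by $q+1$ edge-disjoint paths of length three in the incidence graph. All of them contain a marked incidence with probability at most $(3\rho)^{q+1}$. We can therefore fix a marking in which every such pair is joined by an unmarked path of length three, and which satisfies both Lemma~\ref{lem:plane} and its dual.

Let $P_0$ be the set of points in at most $\sqrt q$ pairs of $R$, and define a set $L_0$ of lines dually. Both have size $(1-o(1))q^2$. Start with the bipartite graph of unmarked incidences, and add the following \emph{auxiliary} vertices. For each line, add a vertex adjacent to the points marked on it. For each pair of $R$ inside $P_0$, add a vertex adjacent to its two points. Then do the same with points and lines exchanged. Call the result $\Gamma_q$.

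The graph $\Gamma_q^2$ induces a subgraph of $F$ on the points, and agrees with $F$ on $P_0$. The dual statement holds for lines. In particular, $\chi(\Gamma_q^2)\geq|P_0|/3$.

An auxiliary vertex has degree at most $2d$, and a point or line has at most $2d+\sqrt q$ auxiliary neighbors. So a clique of $\Gamma_q^2$ within one part has $o(q)$ auxiliary vertices, and at most $(1+2\eps)q$ vertices in all. Any two points, and any two lines, have at most one common neighbor, and auxiliary vertices are pairwise nonadjacent. Hence $\Gamma_q$ is $C_4$-free. A clique of $\Gamma_q^2$ meeting both parts therefore induces a star in $\Gamma_q$, and has at most $(1+o(1))q$ vertices.

Within each part, $\Gamma_q^3$ agrees with $\Gamma_q^2$, which gives the bound on $\omega(\Gamma_q^3)$. A point and a line that are nonadjacent in $\Gamma_q^3$ form a marked incidence. Two points marked on the same line are adjacent in $\Gamma_q^3$, and dually. So an independent subset of $P_0\cup L_0$ that meets both $P_0$ and $L_0$ has size two. It follows that $\chi(\Gamma_q^3)\geq|P_0\cup L_0|/3$.
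\end{proof}

\section{Lower bound for higher powers of bipartite graphs}\label{sec:higher}

Subdividing every edge, as in~\cite{SS}, multiplies the clique number by a factor of order $r$. We avoid this loss by letting many lines through a point share one path. We use the following fact, which is proved within the subdivision lemma of~\cite[Section~5]{SS}.

\begin{lemma}[\cite{SS}]\label{lem:strong}
In a $C_4$-free bipartite graph of maximum degree $D$, a set of edges any two of which share an end or have adjacent ends has size at most $4D$.
\end{lemma}

\begin{theorem}\label{thm:higher}
Fix $r\geq4$ and $0<\eps<1/4$. For every large prime $k$ there is a bipartite graph $G$ with $\omega(G^r)\leq(1+2\eps)k^3$ and $\chi(G^r)\geq(\frac18-o(1))k^6$.
\end{theorem}

\begin{proof}
Mark each point--line incidence of the affine space $\FF_k^4$ independently with probability $\rho=\log^2k/k$. Let $F$ be the graph of unsplit pairs of points. Independent sets of $F$ are arcs, so the expected number of independent sets of size $9$ is at most $k^{36}(2\rho)^{36}=o(k)$. With probability tending to $1$, deleting at most $k$ points leaves independence number at most $8$.

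Let $S$ be a set of $\lceil(1+\eps)k\rceil$ points, and put $m(S)=\sum_\ell(|S\cap\ell|-1)^+$. A random linear map to $\FF_k^2$ identifies fewer than one pair of $S$ in expectation, so some such map is injective on $S$. If $S$ is ordered, then $m(S)$ is the sum over $x\in S$ of the number of lines joining $x$ to earlier points. Hence the map does not increase $m(S)$. Counting incidences in the plane gives $m(S)\geq|S|(k+1)-k(k+1)\geq\eps k^2$. Thus $S$ is a clique with probability at most $(1-\rho)^{\eps k^2}$. By the union bound, we can fix a marking that also has $\omega(F)\leq(1+\eps)k$.

\emph{Construction.} Let $s=\lfloor r/2\rfloor\geq2$. Identify $\FF_k^4$ with $\FF_{k^2}^2$, and call the lines over $\FF_{k^2}$ \emph{plates}. Two points lie in a unique plate, and so does every line over $\FF_k$. A plate has $k^2$ points and $k^2+k$ lines, and a point lies in $k^2+1$ plates.

For each point $x$, take a set $T_x$ of $k^2$ vertices. For each line $\ell$, take two \emph{line-vertices}, one \emph{attached} to the points marked on $\ell$ and the other attached to the remaining points of $\ell$. For each plate $\Pi$ and point $x\in\Pi$, take a path $P_{x,\Pi}$ with $s-1$ vertices. Join its first vertex to all of $T_x$, and its last vertex to the line-vertices of $\Pi$ attached to $x$. The resulting graph $G$ has layers $0,\dots,s$ with edges only between consecutive layers, so it is bipartite.

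For $x\neq y$, the distance between $T_x$ and $T_y$ is $2s$ if $xy\in E(F)$, and at least $2s+2$ otherwise. Also $T_x$ is a clique of $G^r$. Hence $\chi(G^r)\geq k^2(k^4-k)/8$.

Let a clique of $G^r$ consist of a set $C_0$ in layer $0$, a set $C_1$ of path vertices, and a set $C_2$ of line-vertices. Then $|C_0|\leq k^2\omega(F)\leq(1+\eps)k^3$. A path of length at most $2s+1$ between vertices belonging to different plates passes through exactly one set $T_x$, and $x$ is the common point of these plates. A vertex of $P_{y,\Pi}$ with $y\neq x$ is at distance at least $s+1$ from $T_x$. A line-vertex is at distance $s$ from $T_x$ if it is attached to $x$, and at least $s+2$ otherwise.

Consequently, if $C_1$ meets $P_{y,\Pi}$ and $P_{y',\Pi'}$ with $\Pi\neq\Pi'$, then $y$ or $y'$ lies in both plates. Lemma~\ref{lem:strong}, applied to the point--plate incidence graph, gives $|C_1|=O(sk^2)$.

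Similarly, two members of $C_2$ in different plates are attached to a common point. If $C_2$ lies in one plate, then $|C_2|=O(k^2)$. Otherwise, suppose first that all its lines pass through one point $x$. Then all its members are attached to $x$, and $|C_2|\leq(k^2+1)(k+1)$. In the remaining case, each point $x$ is missed by some line $\ell$ of $C_2$. Every line of $C_2$ through $x$ meets $\ell$ or lies in its plate, so there are at most $2k+1$ such lines. Summing over the $k$ points of one line of $C_2$, and adding the lines of its plate, gives $|C_2|=O(k^2)$.

Finally, a line-vertex whose plate misses $x$ is at distance at least $3s>r$ from $T_x$. So if $|C_0|>k^2$, then $C_2$ lies in one plate. Thus one of $C_0$ and $C_2$ has size $O(k^2)$, and the clique has at most $(1+2\eps)k^3$ vertices.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be bipartite with $\omega(G^r)\leq t$, and put $s=\lfloor r/2\rfloor$. As observed in~\cite{SS}, balls of radius $s$ are cliques of $G^r$, so balls of radius $2s$ have at most $t^2$ vertices. For even $r$ this gives $\Delta(G^r)\leq t^2$, and Theorem~\ref{thm:third} yields $\chi(G^r)\leq(\frac13+o(1))t^2$. For odd $r$, the same bound applies to the subgraph of $G^r$ induced by each part of $G$, so $\chi(G^r)\leq(\frac23+o(1))t^2$.

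For $r=3$ and an edge $uv$ of $G$, the set $N_G(u)\cup N_G(v)$ is a clique of $G^3$, so $\deg(u)+\deg(v)\leq t$. Hence in $G^3$ a vertex $v$ has at most $\deg(v)(t-\deg(v))\leq t^2/4$ neighbors in its own part. Theorem~\ref{thm:third} colors each part with $(\frac1{12}+o(1))t^2$ colors, so $f_3(t)\leq(\frac16+o(1))t^2$.

For the lower bounds, apply Theorem~\ref{thm:lower23} or Theorem~\ref{thm:higher} with the largest prime for which the stated clique bound is at most $t$. The ratio of consecutive primes tends to $1$, so this clique bound is $(1-o(1))t$. Letting $\eps\to0$ gives the constants $\frac13$ for $r=2$, $\frac16$ for $r=3$, and $\frac18$ for $r\geq4$.
\end{proof}

\end{document}
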